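\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hone}{H^1_0(\Omega)}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dist}{\operatorname{dist}}
\title[Admissible parameters for Hardy--Sobolev equations]{Admissible Parameters for Hardy--Sobolev Equations with Competing Nonlinearities on Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We describe the set $\A$ of parameters $\lambda>0$ for which
$-\Delta u=|x|^{-s_2}u^{q-1}-\lambda|x|^{-s_1}u^{p-1}$ has a positive solution in $\Hone$. Here $\Omega$ is a bounded domain with $0\in\partial\Omega$, $0\le s_1<s_2<2$, and the exponents $2<q<p$ are subcritical. For $C^2$ domains, Tang and Lv proved that $\A=(0,\infty)$ exactly when $q>q_0(p):=2+\frac{2-s_2}{2-s_1}(p-2)$. We prove this criterion when the boundary is only Lipschitz near $0$ and arbitrary elsewhere. It fails at power cusps, where we find the sharp exponent that replaces $q_0(p)$. For $q<q_0(p)$ we show that $\A$ is an interval $(0,\lambda^*]$. For $q=q_0(p)$ and a boundary with a tangent plane at $0$, the same holds up to one value $\lambda_H$, given by the best constant in an interpolation inequality on the half-space. If the domain lies on one side of that plane, then $\A=(0,\lambda_H)$. A tangent plane also gives a priori bounds for all positive solutions when $q>q_0(p)$, with no restriction on the energy. The main tools are a Liouville theorem in Lipschitz epigraphs and a rigidity result for the scale-invariant equation on the half-space.
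\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\Omega\subset\R^N$, $N\ge3$, be a bounded connected open set with $0\in\partial\Omega$. This paper concerns the Dirichlet problem
\begin{equation}\label{eq:problem}
\begin{cases}
-\Delta u=f_\lambda(x,u):=|x|^{-s_2}u^{q-1}-\lambda|x|^{-s_1}u^{p-1}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where, with $2^*(s)=2(N-s)/(N-2)$,
\begin{equation}\label{eq:ass}
0\le s_1<s_2<2,\qquad 2<q<p<2^*(s_1),\qquad q<2^*(s_2).
\end{equation}
A solution means a weak solution in $\Hone$. We call $\lambda>0$ \emph{admissible} if \eqref{eq:problem} has a positive solution, and write $\A$ for the set of admissible parameters.

Problem \eqref{eq:problem} is the subcritical form of a question of Li and Lin \cite{LL}. For the critical exponent $q=2^*(s_2)$, which is not treated here, see \cite{CZZ,HL,TL2}. The subcritical theory is organized around the exponent
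\[
q_0(p)=2+\frac{2-s_2}{2-s_1}(p-2).
\]
For $q<q_0(p)$, Tang and Tang \cite{TTa} showed that small parameters are admissible and large ones are not, and they obtained a threshold parameter in part of that range. In \cite{TTb} they proved that $\A=(0,\infty)$ for star-shaped domains and part of the range $q>q_0(p)$. The closest work to ours is that of Tang and Lv \cite[Theorem 1.1]{TL}: if all of $\partial\Omega$ is of class $C^2$, then $\A=(0,\infty)$ if and only if $q>q_0(p)$.

Their theorem leaves two questions. The first is the role of the boundary. Their proof uses a Pohozaev identity for a tangent vector field whose derivative tends to the identity matrix at $0$, and a general Lipschitz boundary has no such field. The second is the description of $\A$ when it is not the whole half-line. At $q=q_0(p)$, for instance, \cite{TL} shows only that $\A$ is bounded.

Each of our geometric hypotheses concerns only a ball $B_{r_0}$ about the origin and is understood up to a rotation.
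\begin{itemize}
\item[(L)] $\Omega\cap B_{r_0}=\{x_N>h(x')\}\cap B_{r_0}$, where $h:\R^{N-1}\to\R$ is Lipschitz and $h(0)=0$.
\item[(T)] Condition (L) holds and $h$ is differentiable at $0$.
\item[(C$_\gamma$)] $\Omega\cap B_{r_0}=\{x_N>0,\ |x'|<x_N^\gamma\}\cap B_{r_0}$, where $\gamma>1$.
\end{itemize}
We write $\norm u=\norm{\nabla u}_{L^2}$ and
\[
P(u)=\int|x|^{-s_1}(u^+)^p,\quad Q(u)=\int|x|^{-s_2}(u^+)^q,\quad
J_\lambda(u)=\frac12\norm u^2+\frac\lambda pP(u)-\frac1qQ(u).
\]
For $0\le e\in\Hone$ with $J_\lambda(e)<0$, let $c_\lambda(e)$ be the infimum of $\max J_\lambda$ over continuous paths from $0$ to $e$ in $\Hone$. Put $c_\lambda=\inf_ec_\lambda(e)$.

If $q=q_0(p)$ and $\nu=(p-q)/(p-2)$, then $q=2\nu+p(1-\nu)$ and $s_2=2\nu+s_1(1-\nu)$. By the H\"older and Hardy inequalities, the following constants are then finite:
\begin{equation}\label{eq:lamH}
\mathcal K=\sup_{\substack{0\le u\in C_c^\infty(\R^N_+)\\ u\ne0}}\frac{Q(u)}{\norm u^{2\nu}P(u)^{1-\nu}},\qquad
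\lambda_H=p(1-\nu)\left(\frac{(2\nu)^\nu\mathcal K}{q}\right)^{1/(1-\nu)}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass}.
\begin{enumerate}
\item[(i)] If $q>q_0(p)$ and {\rm(L)} holds, then $\A=(0,\infty)$. For every $\lambda>0$, the functional $J_\lambda$ takes negative values, and the levels $c_\lambda(e)$ and $c_\lambda$ are positive and are energies of positive solutions. There is also a positive solution of least energy among positive solutions.
\item[(ii)] If $q=q_0(p)$, then $\A$ is bounded. If {\rm(T)} holds, there is $\lambda^*\in[\lambda_H,\infty)$ such that
\[
\A\cup\{\lambda_H\}=(0,\lambda^*].
\]
If in addition $\Omega$ is contained in its tangent half-space at $0$, then $\A=(0,\lambda_H)$.
\item[(iii)] If $q<q_0(p)$, then $\A=(0,\lambda^*]$ for some $\lambda^*\in(0,\infty)$, with no assumption on $\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
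Theorem \ref{thm:main} contains \cite[Theorem 1.1]{TL}, and the Lipschitz constant in (L) is arbitrary. The last assertion of (ii) covers every $C^1$ domain that is convex or star-shaped about $0$, so all these domains have the same admissible set. For domains that cross the tangent plane, we do not decide whether the single value $\lambda_H$ is admissible. Part (iii) is the easy case and uses only standard arguments.
\end{remark}

The next result explains how the criterion depends on the geometry. Set
\begin{equation}\label{eq:exps}
\beta=\frac{2-s_2}{q-2},\qquad\kappa=\frac{s_2-s_1}{p-q},\qquad\sigma=s_2+\kappa(q-2)=s_1+\kappa(p-2).
\end{equation}
For $\gamma\ge1$ we have
\begin{equation}\label{eq:sigma}
(p-q)(\sigma-2\gamma)=(2\gamma-s_1)(q-2)-(2\gamma-s_2)(p-2).
\end{equation}
In particular $\sigma-2$ has the sign of $q-q_0(p)$, and $\kappa=\beta$ when $q=q_0(p)$.

\begin{theorem}\label{thm:geom}
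Assume \eqref{eq:ass}.
\begin{enumerate}
\item[(i)] For arbitrary $\Omega$, the set $\A$ is bounded if there is $C$ such that
\begin{equation}\label{eq:hardy}
\int_\Omega|x|^{-\sigma}u^2\le C\norm u^2\qquad(u\in\Hone).
\end{equation}
If there is no such $C$, then almost every $\lambda>0$ is admissible.
\item[(ii)] Under {\rm(C$_\gamma$)}, we have $\A=(0,\infty)$ if and only if
\[
q>2+\frac{2\gamma-s_2}{2\gamma-s_1}(p-2).
\]
\end{enumerate}
\end{theorem}

The cusp is the epigraph of $|x'|^{1/\gamma}$, and the threshold in (ii) is larger than $q_0(p)$. Hence no H\"older class $C^{0,\alpha}$ with $\alpha<1$ can replace the Lipschitz class in Theorem \ref{thm:main}(i).

The existence results rest on the following estimates. From now on we put $\gamma=1$ when (L) holds.

\begin{theorem}\label{thm:est}
Assume \eqref{eq:ass}. Let $\Lambda\subset(0,\infty)$ be compact and let $u$ be any positive solution with $\lambda\in\Lambda$. The following bounds hold with constants independent of $u$ and $\lambda$.
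\begin{enumerate}
\item[(i)] If {\rm(L)} or {\rm(C$_\gamma$)} holds and $\sigma>2\gamma$, then $u\le C|x|^{-(2\gamma-s_2)/(q-2)}$, and for every $\eps>0$,
\begin{equation}\label{eq:energy}
J_\lambda(u)\ge\Big(\frac12-\frac1q-\eps\Big)\norm u^2-C_\eps.
\end{equation}
\item[(ii)] Suppose that {\rm(T)} holds, and that either $q>q_0(p)$, or $q=q_0(p)$ and $\lambda_H\notin\Lambda$. Then $\norm u_{L^\infty}+\norm u\le C$.
\end{enumerate}
\end{theorem}

The estimate in \cite{TL} controls a solution by its energy. Part (ii) shows that, for subcritical exponents, no information on the energy is needed.

For part (i) we follow a scheme used by He and Lv \cite[Section 3]{HL} for $q=2^*(s_2)$ and $C^{1,\alpha}$ boundaries. One blows up, classifies the limits, and excludes large regions where the two nonlinear terms balance. Their boundary limits live in a half-space and are classified by a monotonicity theorem. Ours live in an arbitrary Lipschitz epigraph, and we need the following result.

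\begin{theorem}\label{thm:liou}
Let $2<q<2N/(N-2)$, $p>q$ and $\mu\ge0$. Let $G$ be $\R^N$ or the open epigraph of a globally Lipschitz function. Suppose that $U\in C(\overline G)\cap C^2(G)$ is bounded, nonnegative, not identically zero, and satisfies
\[
-\Delta U=U^{q-1}-\mu U^{p-1}\ \text{ in }G,\qquad U=0\ \text{ on }\partial G.
\]
Then $\mu>0$, and $G$ contains arbitrarily large balls on which $U\ge\frac12\mu^{-1/(p-q)}$.
\end{theorem}

\begin{remark}
For $\mu=0$ this says that the subcritical Lane--Emden equation has no bounded positive solution in a Lipschitz epigraph, a statement which appears to be new. The half-space case is due to Gidas and Spruck \cite{GS2}, and nonexistence of finite-energy solutions in epigraphs goes back to Esteban and Lions \cite{EL}. Our proof uses a form of the Rellich inequality, a classical tool on Lipschitz domains \cite{JK}.
\end{remark}

At $q=q_0(p)$ the equation is scale invariant, and its solutions on the half-space are travelling fronts in a cylinder. We show that a front which is bounded at the origin exists only for $\lambda=\lambda_H$. Its construction follows the variational approach to fronts of Muratov and Novaga \cite{MN}. The uniqueness of the parameter requires a study of stable solutions on the hemisphere. There we adapt the computation of the direction of a turning point used by Korman, Li and Ouyang \cite{KLO}.

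\section{Preliminaries}
Functions are extended by zero outside their domains. Constants $c,C>0$ may vary from one occurrence to the next. We set $f_\lambda(x,z)=0$ for $z<0$ and $F_\lambda(x,z)=\int_0^zf_\lambda(x,y)\,dy$.

The following facts hold on any bounded domain $D$ with $0\notin D$. See \cite[Section 2]{TL}, where their proofs use no boundary regularity. The space $H^1_0(D)$ embeds compactly in $L^p(|x|^{-s_1}dx)$ and in $L^q(|x|^{-s_2}dx)$. Thus $J_\lambda$ is $C^1$ and weakly lower semicontinuous, and its bounded Palais--Smale sequences are precompact. A nonzero critical point $u$ is a positive solution and lies in $C^2(D)$. It is bounded by Moser iteration, since $|x|^{-s_2}u^{q-2}\in L^m$ for some $m>N/2$. It satisfies
\begin{equation}\label{eq:nehari}
\norm u^2+\lambda P(u)=Q(u)\le C\norm u^q,
\end{equation}
so $\norm u\ge c$. Consequently:
\begin{itemize}
\item[(K)] A sequence of positive solutions that is bounded in $H^1_0(D)$, with parameters $\lambda_n\to\lambda>0$, has a subsequence converging in $H^1_0(D)$ to a positive solution at $\lambda$.
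\end{itemize}
In blow-up arguments we use the local H\"older estimate up to the boundary \cite[Theorems 8.27 and 8.29]{GT}. It applies to bounded weak solutions with right-hand side in $L^m$, $m>N/2$, that vanish on a boundary portion satisfying a uniform exterior cone condition.

As observed in \cite{TL}, maximizing $f_\lambda(x,z)/z$ over $z>0$ gives
\begin{equation}\label{eq:point}
zf_\lambda(x,z)\le C(p,q)\,\lambda^{-(q-2)/(p-q)}|x|^{-\sigma}z^2.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $q\ge q_0(p)$ and $\lambda\ge\lambda_->0$. Every positive solution $u\in H^1_0(D)$ satisfies $u\le K|x|^{-\kappa}$, with $K$ independent of $u$ and $\lambda$. If $q=q_0(p)$, then $K$ is also independent of $D$.
\end{lemma}
\begin{proof}
Let $\Phi=K|x|^{-\kappa}$ with $\lambda_-K^{p-q}\ge2$. For $z\ge\Phi(x)$,
\[
f_\lambda(x,z)+\Delta\Phi\le-\tfrac12\lambda_-K^{p-1}|x|^{-\kappa-\sigma}+K\kappa(\kappa+2-N)|x|^{-\kappa-2}.
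\]
Since $\sigma\ge2$, the right side is nonpositive on $D$ for large $K$. If $\sigma=2$, the choice of $K$ does not involve $D$. The function $(u-\Phi)^+$ vanishes near $0$ and lies in $H^1_0(D)$. Testing with it gives $\norm{(u-\Phi)^+}^2\le0$.
\end{proof}

\section{Uniform estimates for positive solutions}
\subsection{A Liouville theorem in Lipschitz epigraphs}
In this subsection the exponents are those of Theorem \ref{thm:liou}, and $g_\mu(y)=y^{q-1}-\mu y^{p-1}$. We first treat solutions that decay at the scale-invariant rate away from the boundary. The point is that a thin boundary layer carries only a small fraction of their energy.

\begin{lemma}\label{lem:layer}
Let $G=\{x_N>h(x')\}$, where $h$ has Lipschitz constant $L$, and let $d=\dist(\cdot,\partial G)$. Let $U\in C(\overline G)\cap C^2(G)$ be a bounded nonnegative solution of $-\Delta U=g_\mu(U)$ that vanishes on $\partial G$. If $g_\mu(U)\ge0$ and $U^{q-2}\le C_0d^{-2}$ in $G$, then $U\equiv0$.
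\end{lemma}
\begin{proof}
We may assume $h(0)=0$. Put $\rho(x)=x_N-h(x')$, so that $d\le\rho\le(1+L)d$ in $G$. Let $S_\tau=\{0<\rho<\tau\}$. Testing with $\phi^2(U-\eps)^+$, where $\phi\in C_c^\infty(\R^N)$, and letting $\eps\downarrow0$ shows that $U\in H^1_{\rm loc}(\R^N)$ and $\phi U\in H^1_0(G)$. It also gives
\begin{equation}\label{eq:cacc}
E(R):=\int_{B_R}(|\nabla U|^2+U^q)\le C\int_{B_{2R}}(U^q+R^{-2}U^2)\le C\int_{G\cap B_{2R}}\frac{U^2}{\rho^2}.
\end{equation}
By the first inequality, $E(R)\le CR^N$ for $R\ge1$.

\emph{Step 1: a Rellich inequality.} Let $U_\tau=U(\cdot-\tau e_N)$ for $\tau>0$, and let $0\le\phi\in C_c^\infty(\R^N)$. Since $G+\tau e_N\subset G$, we may test the equation with $\phi(U-U_\tau)$. Using $2a\cdot(a-b)=|a-b|^2+|a|^2-|b|^2$, we obtain
\begin{align*}
\frac12\int\phi|\nabla(U-U_\tau)|^2={}&\frac12\int\big(\phi(\cdot+\tau e_N)-\phi\big)|\nabla U|^2\\
&+\int(U-U_\tau)\big(\phi\, g_\mu(U)-\nabla U\cdot\nabla\phi\big).
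\end{align*}
Divide by $\tau$. We have $(U-U_\tau)/\tau\to\partial_NU$ in $L^2_{\rm loc}$, and $U_\tau=0$ on $S_\tau$. An integration by parts gives $|\int\phi\,g_\mu(U)\partial_NU|\le\int|\nabla\phi|U^q$. Therefore
\begin{equation}\label{eq:rellich}
\limsup_{\tau\downarrow0}\frac1\tau\int_{S_\tau}\phi|\nabla U|^2\le C\int|\nabla\phi|\,(|\nabla U|^2+U^q).
\end{equation}

\emph{Step 2: the boundary flux controls $U$.} Fix $x\in G$ and put $t=\rho(x)$, $\bar x=x-2te_N$ and $c_1=1/(2+2L)$. The ball $B(\bar x,c_1t)$ does not meet $\overline G$, and $B(x,c_1t)\subset B(x,d(x)/2)$. Let
\[
\psi(y)=\Big[\big((|y-\bar x|/t)^{2-N}-4^{2-N}\big)^+\Big]^3.
\]
On $\overline G$ this function is $C^2$, subharmonic and bounded by $C$. It vanishes outside $B(x,6t)$, and $\Delta\psi\ge ct^{-2}$ on $B(x,c_1t)$. Since $0\le-\Delta U\le C_0d^{-2}U$, the Harnack inequality gives $U\ge cU(x)$ on $B(x,c_1t)$. Test $-\Delta U\ge0$ with $\psi\min\{\rho/\tau,1\}$ and let $\tau\downarrow0$. This yields
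\[
c\,t^{N-2}U(x)\le\int_GU\Delta\psi=-\int_G\nabla U\cdot\nabla\psi\le\liminf_{\tau\downarrow0}\frac C\tau\int_{S_\tau\cap B(x,6t)}|\nabla U|.
\]
As $|S_\tau\cap B(x,6t)|\le C\tau t^{N-1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:flux}
\frac{U(x)^2}{t^2}\le Ct^{1-N}\liminf_{\tau\downarrow0}\frac1\tau\int_{S_\tau\cap B(x,6t)}|\nabla U|^2.
\end{equation}

\emph{Step 3: iteration.} Let $K=28+24L$, so that $B(x,6\rho(x))\subset B_{KR/2}$ for $x\in G\cap B_{2R}$. Fix $t$ and integrate \eqref{eq:flux} over those $x'$ for which $x=(x',h(x')+t)\in B_{2R}$. A given point belongs to $B(x,6t)$ only for a set of $x'$ of measure at most $Ct^{N-1}$. By Fatou's lemma and \eqref{eq:rellich},
\[
\int\frac{U(x',h(x')+t)^2}{t^2}\,dx'\le C\limsup_{\tau\downarrow0}\frac1\tau\int_{S_\tau\cap B_{KR/2}}|\nabla U|^2\le\frac CRE(KR).
\]
Integrate this over $0<t<\eps R$. On $\{\rho\ge\eps R\}$ use instead $U^2/\rho^2\le C\rho^{-2q/(q-2)}$. Then \eqref{eq:cacc} gives
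\[
E(R)\le C_1\eps E(KR)+C_\eps R^{-a},\qquad a=\frac{2q}{q-2}-N>0,
\]
where $C_1$ is independent of $\eps$ and $R$. Choose $C_1\eps=K^{-N-1}$ and iterate:
\[
E(R)\le K^{-j(N+1)}E(K^jR)+2C_\eps R^{-a}\qquad(j\ge1).
\]
The first term tends to zero as $j\to\infty$, so $E(R)\le2C_\eps R^{-a}$. Since $E$ is nondecreasing, $E\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}]
By the strong maximum principle, $U>0$ in $G$. Evaluating the equation at a maximum point of $U-\eps\sqrt{1+|x|^2}$ and letting $\eps\downarrow0$ gives $g_\mu(\sup U)\ge0$. Hence $\mu U^{p-q}\le1$ and $g_\mu(U)\ge0$.

Let $G=\R^N$. We use a theorem of Li and Zhang \cite{LZ}, which extends \cite{GS1}. It states that if $g$ is locally bounded and $y^{-(N+2)/(N-2)}g(y)$ is nonincreasing on $(0,\infty)$, then a positive entire solution of $-\Delta U=g(U)$ is constant, unless that quotient is a positive constant on the range of $U$. For $g=g_\mu^+$ the quotient is nonincreasing, and strictly decreasing where it is positive. Thus $U$ is constant, which forces $\mu>0$ and $U\equiv\mu^{-1/(p-q)}$.

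Let $G$ be an epigraph and put $M=U^{(q-2)/2}$. By Lemma \ref{lem:layer}, $Md$ is unbounded. The doubling lemma \cite[Lemma 5.1]{PQS} then gives $x_j\in G$ with $M(x_j)d(x_j)>2j$ and $M\le2M(x_j)$ on $B(x_j,j/M(x_j))$. The functions $V_j(y)=U(x_j+y/M(x_j))/U(x_j)$ are uniformly bounded on $B_j$. They solve the same equation with $\mu_j=\mu U(x_j)^{p-q}\le1$ in place of $\mu$. A subsequence converges locally uniformly to a bounded entire solution $V$ with $V(0)=1$. By the previous case, $V\equiv1$ and $\mu_j\to1$. Hence $\mu>0$ and $U(x_j+\cdot)\to\mu^{-1/(p-q)}$ locally uniformly in $\R^N$.
\end{proof}

\subsection{Pointwise and energy estimates}
We return to \eqref{eq:ass}, and assume (L) or (C$_\gamma$) with $\sigma>2\gamma$. Let $G_0$ be the epigraph or cusp that coincides with $\Omega$ in $B_{r_0}$. The next lemma excludes the balls produced by Theorem \ref{thm:liou}. Its proof slides a subsolution into the singular point, as in Serrin's sweeping principle.

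\begin{lemma}\label{lem:sweep}
Given a compact $\Lambda\subset(0,\infty)$ and $c_0>0$, there are $T,r_1>0$ with the following property. No positive solution with $\lambda\in\Lambda$ satisfies $u\ge c_0|z|^{-\kappa}$ on a ball $B(z,T|z|^{\sigma/2})\subset\Omega$ with $0<|z|<r_1$.
\end{lemma}
\begin{proof}
Since $q<2^*(0)$, the problem $-\Delta W=\frac14W^{q-1}$ in $B_S$, $W=0$ on $\partial B_S$, has a positive solution. By scaling, we may fix $S$ and $W$ so that $\max W<c_0$ and $4(\max\Lambda)(\max W)^{p-q}\le1$. For $y\ne0$ set
\[
D_y=B(y,S|y|^{\sigma/2}),\qquad w_y(x)=|y|^{-\kappa}W\big((x-y)/|y|^{\sigma/2}\big).
\]
For small $|y|$ we have $|x|\le\frac54|y|$ in $D_y$. Hence $|x|^{-s_2}\ge\frac12|y|^{-s_2}$ and $\lambda|x|^{s_2-s_1}w_y^{p-q}\le\frac12$ there. By \eqref{eq:exps},
\[
-\Delta w_y=\tfrac14|y|^{-s_2}w_y^{q-1}\le f_\lambda(x,w_y)\quad\text{in }D_y.
\]

We claim that, for suitable $T$ and small $r_1$, the centre $z$ of a ball as in the statement is joined to $0$ by a curve along which $|y|\le C|z|$ and $\overline{D_y}\subset\Omega$ for $y\ne0$.

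Under (L), let $L$ be the Lipschitz constant of $h$ and take $T=2S(2L+3)^{\sigma/2}$. First move vertically from $z$ to $z^*=z+(2L+2)|z|e_N$. Upward translates of the given ball stay in $G_0$, and $|y|\le(2L+3)|z|$, so $\overline{D_y}\subset G_0$. Then follow the segment from $z^*$ to $0$, on which $y_N-h(y')\ge|y|/3$.

Under (C$_\gamma$), take $T=2S$. First move horizontally from $z$ to the axis. The translates of the given ball stay in $G_0$, because the horizontal sections of $G_0$ are convex and symmetric. Then follow the axis to $0$.

In both cases, on the last segment $\dist(y,\partial G_0)\ge c|y|^\gamma>S|y|^{\sigma/2}$ if $r_1$ is small. All these balls lie in $B_{r_0}$, and the claim follows.

Suppose now that $u\ge c_0|z|^{-\kappa}$ on the given ball. Then $u>w_y$ on $\overline{D_y}$ for $y=z$. This condition is open along the curve. It is also closed, by the strong maximum principle and because $u>0=w_y$ on $\partial D_y$. Thus $u(y)>|y|^{-\kappa}W(0)$ along the whole curve, which contradicts $u\in L^\infty(\Omega)$.
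\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}(i)]
Suppose that $u_n$ are positive solutions with $\lambda_n\in\Lambda$ and that the finite numbers $m_n=\sup|x|^{2\gamma-s_2}u_n^{q-2}$ tend to infinity. Choose $x_n$ where this function is at least $m_n/2$. By Lemma \ref{lem:upper}, $x_n\to0$. Set
\[
\ell_n=\big(|x_n|^{-s_2}u_n(x_n)^{q-2}\big)^{-1/2}=o(|x_n|^\gamma),\qquad V_n(y)=\frac{u_n(x_n+\ell_ny)}{u_n(x_n)}.
\]
Uniformly on bounded subsets of $\Omega_n=(\Omega-x_n)/\ell_n$, we have $V_n^{q-2}\le2+o(1)$ and
\[
-\Delta V_n=(1+o(1))V_n^{q-1}-\mu_n(1+o(1))V_n^{p-1},\qquad\mu_n=\lambda_n\big(|x_n|^\kappa u_n(x_n)\big)^{p-q}.
\]
By Lemma \ref{lem:upper}, we may assume $\mu_n\to\mu\in[0,\infty)$.

Along a subsequence, either $\Omega_n$ exhausts $G=\R^N$, or the boundaries converge locally uniformly, as uniformly Lipschitz graphs, to the boundary of a rotated Lipschitz epigraph $G$. Under (L) this is the Arzel\`a--Ascoli theorem. Under (C$_\gamma$), the cusp rescaled about $x_n$ by $|x_n|^\gamma$ converges smoothly to a cylinder, so the epigraph is a half-space. By the H\"older estimate, a subsequence of $V_n$ converges locally uniformly in $\R^N$ to a function $V$ with $V(0)=1$. This function satisfies the hypotheses of Theorem \ref{thm:liou} in $G$.

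It follows that $\mu>0$, and so $\ell_n$ is comparable to $|x_n|^{\sigma/2}$. Moreover, for every $R$ there is a closed ball $\overline B(y,R)\subset G$ on which $V\ge\frac12\mu^{-1/(p-q)}$. Put $z_n=x_n+\ell_ny$. Then $|z_n|/|x_n|\to1$, and for large $n$,
\[
u_n\ge\tfrac14(\max\Lambda)^{-1/(p-q)}|z_n|^{-\kappa}\quad\text{on }B(z_n,R\ell_n)\subset\Omega.
\]
For large $R$ this contradicts Lemma \ref{lem:sweep}. The pointwise bound is proved.

That bound gives $\lambda|x|^{s_2-s_1}u^{p-q}\le C|x|^\delta$, where
\begin{equation}\label{eq:delta}
\delta=\frac{(p-q)(\sigma-2\gamma)}{q-2}.
\end{equation}
Hence $\lambda P(u)\le Cr^\delta Q(u)+C_r$ for every $r>0$. Since $\delta>0$, \eqref{eq:nehari} gives $\lambda P(u)\le\eps\norm u^2+C_\eps$. By \eqref{eq:nehari} again, $J_\lambda(u)=(\frac12-\frac1q)\norm u^2-(\frac1q-\frac1p)\lambda P(u)$, and \eqref{eq:energy} follows.
\end{proof}

\section{The sharp existence criteria}
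We first relate the sign of the energy to \eqref{eq:hardy}, using Maz'ya's truncation argument.

\begin{lemma}\label{lem:neg}
If $J_\lambda\ge0$ on $\Hone$ for some $\lambda>0$, then \eqref{eq:hardy} holds.
\end{lemma}
\begin{proof}
Fix $a>0$ with $32\lambda a^{p-q}\le1$. Let $v\in\Hone$ vanish outside a shell $\{r<|x|<4r\}$, with $0\le v\le1$. For $e=ar^{-\kappa}v$ we have $F_\lambda(x,e)\ge\frac1{2q}|x|^{-s_2}e^q$. Thus $J_\lambda(e)\ge0$ gives $r^{-\sigma}|\{v=1\}|\le C\norm v^2$, with $C$ independent of $r$.

Let $u\in\Hone$ vanish outside the shell. Taking $v=\min\{(2^{-k}|u|-1)^+,1\}$ for $k\in\mathbb Z$, we get
\[
r^{-\sigma}4^k|\{|u|\ge2^{k+1}\}|\le C\int_{\{2^k<|u|<2^{k+1}\}}|\nabla u|^2.
\]
Summing over $k$ proves \eqref{eq:hardy} for such $u$. For general $u$, take $\chi\in C_c^\infty(\{1<|x|<4\})$ such that the functions $\chi_j=\chi(2^j\cdot)$ satisfy $\sum_j\chi_j^2=1$ away from $0$. By the Hardy inequality, $\sum_j\norm{\chi_ju}^2\le C\norm u^2$. It remains to add the inequalities for the $\chi_ju$.
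\end{proof}

The next lemma is the monotonicity trick, used as in \cite{CZZ,TL}.

\begin{lemma}\label{lem:mono}
Let $e\ge0$ and $J_\lambda(e)<0$. Then $c_\lambda>0$, and almost every parameter in a neighbourhood of $\lambda$ is admissible. Moreover, there are $\lambda_n\to\lambda$ and positive solutions $u_n$ at $\lambda_n$ with $J_{\lambda_n}(u_n)\to c_\lambda(e)$.
\end{lemma}
\begin{proof}
Let $I_t(v)=\frac12\norm v^2+\frac\lambda pP(v)-\frac tqQ(v)$, and choose $t_0\in(0,1)$ with $I_{t_0}(e)<0$. For $t\in[t_0,2]$ we have $I_t(e)<0$, and $I_t(v)\ge\frac14\norm v^2$ on a ball independent of $t$ and $e$. So $c_\lambda>0$, and the mountain-pass level $c(t)$ of $I_t$ between $0$ and $e$ is positive.

The part of $I_t$ that does not involve $t$ is coercive, and $Q\ge0$. Under these conditions, \cite[Theorem 1.1 and Lemma 2.3]{J} state that $c(t)$ is left-continuous and that $I_t$ has a bounded Palais--Smale sequence at level $c(t)$ for almost every $t$. For such $t$ there is a positive critical point $v_t$ at that level. Finally,
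\[
J_{\lambda(t)}(t^{1/(q-2)}v)=t^{2/(q-2)}I_t(v),\qquad\lambda(t)=\lambda t^{-(p-2)/(q-2)}.
\]
Hence $t^{1/(q-2)}v_t$ is a positive solution at $\lambda(t)$. Letting $t\uparrow1$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(i) and \ref{thm:geom}]
If \eqref{eq:hardy} holds, then by \eqref{eq:point} a positive solution satisfies $\norm u^2\le C\lambda^{-(q-2)/(p-q)}\norm u^2$, so $\A$ is bounded. This is the necessity argument of \cite{TL}. If \eqref{eq:hardy} fails, Lemmas \ref{lem:neg} and \ref{lem:mono} apply at every $\lambda$. This proves Theorem \ref{thm:geom}(i).

Under (C$_\gamma$), the Poincar\'e inequality on the horizontal sections of the cusp gives $\int|x|^{-2\gamma}u^2\le C\norm u^2$. Thus $\A$ is bounded if $\sigma\le2\gamma$.

Now let (L) or (C$_\gamma$) hold with $\sigma>2\gamma$, and fix $\lambda>0$. For small $r$, $\Omega$ contains $B(re_N,cr^\gamma)$. Bump functions on these balls show that \eqref{eq:hardy} fails, so $J_\lambda$ takes negative values. For any $e\ge0$ with $J_\lambda(e)<0$, the sequence in Lemma \ref{lem:mono} is bounded by \eqref{eq:energy}. By (K), there is a positive solution at $\lambda$ with energy $c_\lambda(e)$.

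By \eqref{eq:energy} and (K) again, the set of energies of positive solutions at $\lambda$ is closed and bounded below. It therefore contains $c_\lambda$ and its own infimum. In view of \eqref{eq:sigma}, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:interval}
If $J_\lambda$ is coercive on $\Hone$ and some $\lambda'>\lambda$ is admissible, then $\lambda$ is admissible.
\end{lemma}
\begin{proof}
Let $w$ be a positive solution at $\lambda'$, so that $-\Delta w\le f_\lambda(x,w)$. Let $\tilde J$ be the functional with nonlinearity $f_\lambda(x,\max\{z,w(x)\})$, normalized by $\tilde J(w)=J_\lambda(w)$. Then
\[
\tilde J(v)=J_\lambda(\max\{v,w\})+\tilde J(\min\{v,w\})-J_\lambda(w).
\]
Also $\tilde J(v)\ge\frac12\norm v^2-C(1+\norm v)$ when $v\le w$. Hence $\tilde J$ is coercive and has a minimizer $v$. Testing with $(w-v)^+$ gives $v\ge w$, so $v$ solves \eqref{eq:problem}.
\end{proof}

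\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Here $\sigma<2$, so $\A$ is bounded by the Hardy inequality and Theorem \ref{thm:geom}(i). Let $\lambda\ge\lambda_->0$. By \eqref{eq:point}, both $zf_\lambda(x,z)$ and $F_\lambda(x,z)$ are at most $Cr^{2-\sigma}|x|^{-2}z^2$ in $B_r$. Both are bounded above in $\Omega\setminus B_r$, since $p>q$. Taking $r$ small, we obtain
\[
\max\Big\{\int uf_\lambda(x,u),\ \int F_\lambda(x,u)\Big\}\le\frac14\norm u^2+C(\lambda_-)\qquad(u\in\Hone).
\]
Thus every $J_\lambda$ is coercive, and the solutions with $\lambda\ge\lambda_-$ are bounded in $\Hone$. For small $\lambda$ the minimum of $J_\lambda$ is negative, so $\A\ne\varnothing$. By (K), $\lambda^*=\sup\A$ is admissible. Lemma \ref{lem:interval} gives $\A=(0,\lambda^*]$.
\end{proof}

\section{The borderline exponent and a priori bounds}
In the first two subsections, either $\lambda=0$, or $\lambda>0$ and $q=q_0(p)$. In both cases the equation is invariant under $U\mapsto U^r:=r^\beta U(r\,\cdot)$. We call $U\in C(\overline{\R^N_+})\cap C^2(\R^N_+)$ a \emph{profile} at $\lambda$ if
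\[
-\Delta U=f_\lambda(x,U)\ \text{ and }\ 0<U\le C\min\{1,|x|^{-\beta}\}\ \text{ in }\R^N_+,\qquad U=0\ \text{ on }\partial\R^N_+.
\]

\subsection{Reduction to the hemisphere}
Let $\Sigma$ be the open upper unit hemisphere and $\Delta_\Sigma$ its Laplacian. Put $b=2\beta+2-N$, which is positive because $q<2^*(s_2)$. Set
\[
g(y)=\beta(\beta+2-N)y+y^{q-1}-\lambda y^{p-1},\qquad
\E(\phi)=\int_\Sigma\Big(\frac12|\nabla\phi|^2-\int_0^\phi g\Big).
\]
The function $|x|^{-\beta}\omega(x/|x|)$ solves the half-space problem away from $0$ exactly when
\begin{equation}\label{eq:sphere}
-\Delta_\Sigma\omega=g(\omega)\ \text{ in }\Sigma,\qquad\omega=0\ \text{ on }\partial\Sigma.
\end{equation}

\begin{lemma}\label{lem:limit}
Let $U$ be a profile at $\lambda$. Then $\lambda>0$, the integrals in $J_\lambda(U)$ converge, and $J_\lambda(U)=0$. There are $r_n\to\infty$ and a positive solution $\omega$ of \eqref{eq:sphere} such that $\E(\omega)<0$ and $U^{r_n}\to|x|^{-\beta}\omega$ pointwise.
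\end{lemma}
\begin{proof}
The function $v(t,\xi)=e^{\beta t}U(e^t\xi)$ solves
\[
v_{tt}-bv_t+\Delta_\Sigma v+g(v)=0\quad\text{in }\R\times\Sigma
\]
and vanishes on $\R\times\partial\Sigma$. Since $v\le C\min\{1,e^{\beta t}\}$, elliptic estimates bound $v$ in $C^{2,1/2}(\R\times\overline\Sigma)$ and give $|\nabla v|\le C\min\{1,e^{\beta t}\}$. Let $H(t)=\frac12\int_\Sigma v_t^2-\E(v(t))$. Then
\[
H'=b\int_\Sigma v_t^2,\qquad|H|\le C\min\{1,e^{2\beta t}\}.
\]
As $v_t\not\equiv0$, we have $0<H(+\infty)<\infty$ and $v_t\in L^2(\R\times\Sigma)$. So, for some $t_n\to\infty$, the translates $v(\cdot+t_n)$ converge in $C^2_{\rm loc}(\R\times\overline\Sigma)$ to a solution $\omega\ge0$ of \eqref{eq:sphere}. Its energy is $\E(\omega)=-H(+\infty)<0$, and hence $\omega>0$. Take $r_n=e^{t_n}$.

If $\lambda=0$, then $\E(\omega)=(\frac12-\frac1q)\int_\Sigma\omega^q>0$, a contradiction. Finally, a change of variables and an integration by parts give
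\[
J_\lambda(U)=\int_\R e^{-bt}\Big(\frac12\int_\Sigma v_t^2+\E(v)\Big)dt=\frac1b\int_\R(e^{-bt}H)'\,dt=0.
\]
All integrals converge and the boundary terms vanish because $0<b<2\beta$.
\end{proof}

The next lemma is the key step. It joins large constants to a function below $\omega$ through positive supersolutions.

\begin{lemma}\label{lem:family}
Let $\lambda>0$ and let $\omega$ be a positive solution of \eqref{eq:sphere} with $\E(\omega)<0$. There are $\alpha_1>0$ and functions $\phi_\alpha\in C^2(\overline\Sigma)$, $\alpha\ge\alpha_1$, pointwise continuous in $\alpha$, with $-\Delta_\Sigma\phi_\alpha\ge g(\phi_\alpha)$ and
\[
\phi_{\alpha_1}\le\omega,\qquad\min_{\overline\Sigma}\phi_\alpha>0\ \text{ for }\alpha>\alpha_1,\qquad\phi_\alpha\equiv\alpha\ \text{ for large }\alpha.
\]
\end{lemma}
\begin{proof}
The set $\{y>0:g(y)>0\}$ is nonempty, since $\E(\omega)<0$. It is a bounded interval $(\underline\alpha,\bar\alpha)$, since $g(y)/y$ first increases and then decreases to $-\infty$. Also, $g''$ changes sign exactly once on $(0,\infty)$, from positive to negative.

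\emph{Step 1: a stable solution.} Let $\omega_1$ minimize $\E$ over $\{\phi\in H^1_0(\Sigma):0\le\phi\le\omega\}$. Since $0$ and $\omega$ solve \eqref{eq:sphere}, so does $\omega_1$; see the proof of \cite[Theorem I.2.4]{S}. It has negative energy, so it is positive, and $\omega_1\le\bar\alpha$ by the maximum principle. The variations $\omega_1-\eps\zeta$ with $0\le\zeta\in C_c^\infty(\Sigma)$ show that the first Dirichlet eigenvalue of $-\Delta_\Sigma-g'(\omega_1)$ is nonnegative.

For $i,j<N$, the function $(x_i\partial_j-x_j\partial_i)\omega_1$ lies in the kernel of this operator and has mean zero. It cannot be a first eigenfunction, so it vanishes. Thus $\omega_1$ depends only on the angle $\theta$ from $e_N$. Let $\alpha_1=\omega_1(e_N)$.

\emph{Step 2: shooting.} In Steps 2--4 we extend $g$ from $[0,\bar\alpha]$ to a $C^1$ function that is affine on each side of this interval. Put $k=N-2$ and $m=\sin^k\theta$. For $0<\alpha\le\bar\alpha$, let $\phi=\phi_\alpha$ solve
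\[
\phi''+k\cot\theta\,\phi'+g(\phi)=0\ \text{ on }(0,\pi),\qquad\phi(0)=\alpha,\quad\phi'(0)=0.
\]
Write $z=-\phi'$, $w=w_\alpha=\partial_\alpha\phi$ and $\mathcal Ly=y''+k\cot\theta\,y'+g'(\phi)y$. Then $\mathcal Lw=0$ and $\mathcal Lz=kz/\sin^2\theta$. The Wronskian $W=m(z'w-zw')$ satisfies
\begin{equation}\label{eq:wr}
W(0)=0,\qquad W'=\frac{k\,mzw}{\sin^2\theta},\qquad\Big(\frac zw\Big)'=\frac W{mw^2}\ \text{ where }w\ne0.
\end{equation}
Call $\alpha$ \emph{good} if $\phi$ has a first zero $R=R(\alpha)<\pi$ and $w>0$ on $[0,R)$. The value $\alpha_1$ is good, with $R=\pi/2$. Indeed, a zero of $w$ in $(0,\pi/2)$ would make the first eigenvalue in Step 1 negative.

Let $\alpha$ be good. Then $g(\alpha)\ne0$, and $z$ has the sign of $g(\alpha)$ near $0$. By \eqref{eq:wr}, $|z|/w$ increases as long as $z$ keeps this sign, so $z$ has no zero in $(0,R)$. Since $\phi(R)<\phi(0)$, we conclude that $g(\alpha)>0$, that $z>0$ on $(0,R)$, and that $w/z$ is strictly decreasing there. By uniqueness for the initial value problem, $z(R)>0$. Hence the first zero is a $C^1$ function near $\alpha$, with derivative $w(R)/z(R)$.

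\emph{Step 3: if $\alpha_0$ is good, then every slightly larger $\alpha$ is good and has $R'(\alpha)>0$.} Here $\phi,z,w,R$ without a subscript or argument refer to $\alpha_0$. The assertion is clear if $w(R)>0$. So suppose that $w(R)=0$, and hence $w'(R)<0$. Differentiating $\mathcal Lw=0$ gives $\mathcal Lw'=kw'/\sin^2\theta+g''(\phi)zw$ on $(0,R)$. Therefore
\[
\big(m(w''z-w'z')\big)'=m\,g''(\phi)z^2w.
\]
At $\theta=R$ we have $w''=-k\cot R\,w'$ and $z'=-k\cot R\,z$. Both boundary terms thus vanish, and
\[
\int_0^Rm\,g''(\phi)z^2w\,d\theta=0.
\]
It follows that $g''(\phi)$ changes sign. Since $\phi$ decreases, $g''(\phi)$ is negative on some $(0,\theta_0)$ and positive on $(\theta_0,R)$. Let $a=w(\theta_0)/z(\theta_0)$. As $w/z$ is strictly decreasing,
\[
\Theta:=\int_0^Rm\,g''(\phi)w^3\,d\theta=\int_0^Rm\,g''(\phi)\,w\,(w^2-a^2z^2)\,d\theta<0.
\]
The equations for $w_\alpha$ and $w$ give
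\[
m(R)\,|w'(R)|\,w_\alpha(R)=-\int_0^Rm\big(g'(\phi_\alpha)-g'(\phi)\big)w_\alpha w\,d\theta=(\alpha-\alpha_0)\big(-\Theta+o(1)\big).
\]
The last equality holds by dominated convergence, because $|g'(\phi_\alpha)-g'(\phi)|\le C(1+\phi^{q-3})|\alpha-\alpha_0|$ and $\phi^{q-3}$ is integrable on $(0,R)$. Since $R'(\alpha_0)=0$, we have $R(\alpha)-R=o(\alpha-\alpha_0)$. Hence $w_\alpha(R(\alpha))>0$ for $\alpha$ slightly larger than $\alpha_0$. Moreover $w_\alpha\to w$ in $C^1$ on compact subsets of $[0,\pi)$, and $w'(R)<0$. Thus $w_\alpha>0$ on $[0,R(\alpha)]$, as required.

\emph{Step 4: every $\alpha\in[\alpha_1,\bar\alpha)$ is good.} Otherwise, let $\alpha_*\in(\alpha_1,\bar\alpha)$ be the infimum of the values in this interval that are not good. On $[\alpha_1,\alpha_*)$ the function $R$ is nondecreasing, and we call its limit $R_*\le\pi$. At $\alpha_*$ we have $\phi,w,z\ge0$ on $[0,R_*)$. By uniqueness for the initial value problem, $\phi,w>0$ there. If $R_*<\pi$, then $\alpha_*$ is good, and Step 3 gives a contradiction.

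Suppose that $R_*=\pi$. Since $g(\alpha_*)>0$, \eqref{eq:wr} shows that $W$ is positive and nondecreasing on $(0,\pi)$, and that $w\le Cz$ near $\pi$. From $(mz)'=m\,g(\phi)$ we see that $mz$ has a limit at $\pi$. The limit is zero, since $z$ is integrable and $1/m$ is not. Hence $z=O(\pi-\theta)$, $z'=O(1)$ and $w=O(\pi-\theta)$. Also $mw'$ is bounded, because $(mw')'=-m\,g'(\phi)w$. Thus $W\to0$ at $\pi$, a contradiction.

By Steps 3 and 4, $R(\alpha)>\pi/2$ for $\alpha_1<\alpha<\bar\alpha$. We have $\phi_{\alpha_1}=\omega_1$ and $\phi_{\bar\alpha}\equiv\bar\alpha$. The constants $\phi_\alpha\equiv\alpha$ for $\alpha>\bar\alpha$ complete the family.
\end{proof}

\subsection{Rigidity in the half-space}
We now sweep with this family, and then with the dilates of a profile. To avoid boundary regularity we use the maximum principle on sets of small measure, as in \cite{BN}.

\begin{lemma}\label{lem:barrier}
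Suppose that there is a profile $U$ at $\lambda$. Then \eqref{eq:problem} has no positive solution with parameter $\lambda'\ge\lambda$ on any bounded domain $D\subset\R^N_+$.
\end{lemma}
\begin{proof}
Let $u$ be such a solution. It is bounded and satisfies $-\Delta u\le f_\lambda(x,u)$. Take $\omega$, $r_n$ and $\phi_\alpha$ from Lemmas \ref{lem:limit} and \ref{lem:family}. Let $\mathcal F$ consist of the functions $|x|^{-\beta}\phi_\alpha$ with $\alpha>\alpha_1$ and $U^r$ with $r>0$. All of them are positive supersolutions at $\lambda$ in $\R^N_+$.

For $\Phi\in\mathcal F$, the function $\zeta=(u-\Phi)^+$ belongs to $H^1_0(D)$. Indeed, $U^r\in H^1(D)$, while $|x|^{-\beta}\phi_\alpha>u$ near $0$. Testing with $\zeta$ gives
\[
\norm\zeta^2\le(q-1)\norm u_{L^\infty}^{q-2}\int|x|^{-s_2}\zeta^2\le C\big\lVert|x|^{-s_2}\big\rVert_{L^{N/2}(\{\zeta>0\})}\norm\zeta^2.
\]
So there is $\eps_0>0$, independent of $\Phi$, such that $|\{u>\Phi\}|<\eps_0$ implies $u\le\Phi$.

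Let $\Psi\in C^2(\R^N_+)$ be a positive supersolution with $u\le\Psi$. Then $u<\Psi$ in $D$. Otherwise $u=\Psi$ in $D$ by the strong maximum principle, and the characteristic function of $D$ would equal $u/\Psi\in H^1_{\rm loc}(\R^N_+)$, which is impossible. Consequently, if $\Phi_j\in\mathcal F$ converge pointwise to $\Psi$, then $|\{u>\Phi_j\}|\to0$, and so $u\le\Phi_j$ for large $j$.

The set of $\alpha>\alpha_1$ with $u\le|x|^{-\beta}\phi_\alpha$ is therefore open and closed in $(\alpha_1,\infty)$. It contains all large $\alpha$, so it is the whole interval. Letting $\alpha\downarrow\alpha_1$ gives $u\le|x|^{-\beta}\omega$. Hence $u\le U^{r_n}$ for large $n$. The set of $r>0$ with $u\le U^r$ is thus nonempty, open and closed. Letting $r\downarrow0$ gives $u\le r^\beta\sup U\to0$, a contradiction.
\end{proof}

Let $q=q_0(p)$, and let $X$ be the completion of $C_c^\infty(\R^N_+)$ in the norm $\norm u+P(|u|)^{1/p}$. By \eqref{eq:lamH} and the weighted inequality of arithmetic and geometric means,
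\begin{equation}\label{eq:amgm}
\inf_{t>0}t^{-q}\Big(\frac{t^2}2\norm u^2+\frac{\lambda t^p}pP(u)\Big)=\frac{\mathcal K}q\Big(\frac\lambda{\lambda_H}\Big)^{1-\nu}\norm u^{2\nu}P(u)^{1-\nu}.
\end{equation}
Thus $J_{\lambda_H}\ge0$ on $X$, whereas for $0<\lambda<\lambda_H$ there is $0\le e\in C_c^\infty(\R^N_+)$ with $J_\lambda(e)<0$. In the latter case, take a domain $D\Subset\R^N_+$ containing the support of $e$. Since $F_\lambda$ is bounded above on $D\times\R$, minimizing $J_\lambda$ gives a positive solution in $H^1_0(D)$ with negative energy.

\begin{lemma}\label{lem:rigid}
There is no profile at $\lambda=0$. If $q=q_0(p)$, there is a profile at $\lambda$ if and only if $\lambda=\lambda_H$.
\end{lemma}
\begin{proof}
Let $U$ be a profile at $\lambda$. By Lemma \ref{lem:limit}, $\lambda>0$. The solutions just constructed and Lemma \ref{lem:barrier} exclude $\lambda<\lambda_H$. The functions $(U-\eps)^+$ have compact support in $\R^N_+$ and converge to $U$ in the norm of $X$, so $U\in X$. Hence
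\[
0=J_\lambda(U)\ge\frac{\lambda-\lambda_H}pP(U),
\]
and $\lambda=\lambda_H$.

Conversely, let $\lambda_n\uparrow\lambda_H$, and let $u_n$ be positive solutions of negative energy on domains $D_n\Subset\R^N_+$. Since $\norm{u^r}^2=r^b\norm u^2$ and $J_\lambda(u^r)=r^bJ_\lambda(u)$, we may rescale so that $\norm{u_n}=1$. By Lemma \ref{lem:upper}, $u_n\le K|x|^{-\beta}$. The contribution of $\{|x|>R\}$ to $Q(u_n)$ is therefore at most $CR^{-b}$. Together with the local embedding, this bounds $Q(u_n)=1+\lambda_nP(u_n)$.

Along a subsequence, $u_n\rightharpoonup U$ in $X$. By the tail bound and local compactness, $Q(U)=\lim Q(u_n)\ge1$. Lower semicontinuity gives $J_{\lambda_H}(U)\le0$. So $U$ minimizes $J_{\lambda_H}$ on $X$, and it is a positive solution with $U\le K|x|^{-\beta}$. Local Moser iteration and the boundary H\"older estimate show that $U$ is a profile.
\end{proof}

\subsection{Bounded domains}
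Assume (T), and rotate so that the tangent half-space at $0$ is $\R^N_+$. As $r\downarrow0$, the domains $r^{-1}\Omega$ converge locally to $\R^N_+$, and locally they satisfy a uniform exterior cone condition.

\begin{proof}[Proof of Theorem \ref{thm:est}(ii)]
By Theorem \ref{thm:est}(i) if $q>q_0(p)$, and by Lemma \ref{lem:upper} if $q=q_0(p)$, all the solutions in question satisfy $u\le C|x|^{-\beta}$. Suppose that $\sup u_n=r_n^{-\beta}\to\infty$, with parameters $\lambda_n\to\lambda\in\Lambda$. The functions $U_n=r_n^\beta u_n(r_n\cdot)$ solve the equation in $r_n^{-1}\Omega$ with parameter $\lambda_nr_n^\delta$. Here $\delta\ge0$ is given by \eqref{eq:delta} with $\gamma=1$. They satisfy
\[
\sup U_n=1,\qquad U_n\le C|x|^{-\beta}.
\]
In particular, $U_n\ge\frac12$ at some point of a fixed ball. The right-hand sides are bounded in $L^m_{\rm loc}$ for some $m>N/2$. By the H\"older estimate, a subsequence converges locally uniformly to a profile. Its parameter is $0$ if $q>q_0(p)$, and $\lambda\ne\lambda_H$ if $q=q_0(p)$. Both cases contradict Lemma \ref{lem:rigid}. This proves the $L^\infty$ bound, and \eqref{eq:nehari} gives the bound in $\Hone$.
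\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since $\sigma=2$, the set $\A$ is bounded for every $\Omega$ by Theorem \ref{thm:geom}(i). Assume (T).

Let $\lambda<\lambda_H$, and take $0\le e\in C_c^\infty(\R^N_+)$ with $J_\lambda(e)<0$. For large $r$, the function $e^r$ is supported in $\Omega$ and has negative energy. Lemma \ref{lem:mono}, Theorem \ref{thm:est}(ii) and (K) show that $\lambda\in\A$. Thus $(0,\lambda_H)\subset\A$, and $\lambda^*:=\sup\A\ge\lambda_H$.

Let $\lambda>\lambda_H$. We show that $J_\lambda$ is coercive. Given $\eps>0$, we have $\Omega\cap B_{2r}\subset\{x_N>-\eps|x'|\}$ for small $r$. The map $x\mapsto(x',x_N+\eps|x'|)$ takes this cone onto $\R^N_+$. It preserves volume, and it changes $|x|$ and the length of gradients by factors $1+O(\eps)$. Hence $Q(v)\le(1+C\eps)\mathcal K\norm v^{2\nu}P(v)^{1-\nu}$ for $v\in\Hone$ supported in $B_{2r}$. By \eqref{eq:amgm}, we can fix $\eps$, $r$ and $\eta\in(0,\frac12)$ so that these $v$ satisfy
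\[
\frac1qQ(v)\le(1-2\eta)\Big(\frac12\norm v^2+\frac\lambda pP(v)\Big).
\]
Apply this to $v=\chi u^+$, where $\chi\in C_c^\infty(B_{2r})$, $0\le\chi\le1$ and $\chi=1$ on $B_r$. Since $\norm{\chi u^+}^2\le(1+\eta)\norm u^2+C\int(u^+)^2$, we obtain
\[
J_\lambda(u)\ge\eta\Big(\frac12\norm u^2+\frac\lambda pP(u)\Big)-C\int_\Omega\big((u^+)^2+(u^+)^q\big)\ge\frac\eta2\norm u^2-C.
\]
The last step uses $p>q>2$.

If $\lambda^*>\lambda_H$, then $\lambda^*\in\A$ by Theorem \ref{thm:est}(ii) and (K). Lemma \ref{lem:interval} then gives $(\lambda_H,\lambda^*]\subset\A$. In all cases, $\A\cup\{\lambda_H\}=(0,\lambda^*]$. Finally, if $\Omega\subset\R^N_+$, Lemmas \ref{lem:barrier} and \ref{lem:rigid} exclude every $\lambda\ge\lambda_H$.
\end{proof}

\begin{remark}
The case $\lambda^*>\lambda_H$ occurs. Let $\Gamma=\{x_N>-|x'|\}$. If $J_{\lambda_H}$ were nonnegative on $C_c^\infty(\Gamma)$, the zero extension of a profile would be a minimizer, and hence a solution in $\Gamma$. This would contradict the strong maximum principle. So $J_{\lambda_H}(e)<0$ for some $e\in C_c^\infty(\Gamma)$. By Lemma \ref{lem:mono}, $\lambda^*>\lambda_H$ for every domain that satisfies (T) and contains the support of $e$.
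\end{remark}

\end{document}
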